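\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qstn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\uh}{\!\upharpoonright\!}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\tv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Start}{Start}
\DeclareMathOperator{\Step}{Step}
\DeclareMathOperator{\Stop}{End}
\DeclareMathOperator{\Next}{Next}
\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{Unrelativized Complexity, Information Distance, and Definability}
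\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K$ for prefix-free and $C$ for plain Kolmogorov complexity. Downey, Liu, Ng and Turetsky expressed each $K^{\emptyset^{(n)}}$, and hence $n$-randomness, by a formula in unrelativized $K$. We determine everything that can be expressed in this way. Up to additive constants, the functions obtained from complexities of tuples by sums, differences, maxima, minima, suprema and infima are exactly the arithmetical functions that are Lipschitz for the appropriate information distance. Thus $K^A$ is definable from $C$ iff $A$ is arithmetical, while $C$ is not definable from $K$. A class of reals is definable from $C$ iff it is arithmetical and closed under $rK$-equivalence. We also classify the ways in which an inequality between such formulas can depend on an oracle. For example, one inequality holds for $C$ and fails for $C^A$ whenever $A$ is noncomputable. The proofs rest on an interpretation of arithmetic that is insensitive to additive constants.
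\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions without oracles}
Randomness relative to an oracle can sometimes be recognized without the oracle. Miller \cite{Mi} and Nies, Stephan and Terwijn \cite{NST} showed that a real $X$ is 2-random iff $C(X\uh n)\ge^+ n$ infinitely often. There is a similar phenomenon for strings. Vereshchagin \cite{Ve} proved that $C^{\emptyset'}(x)=^+\limsup_n C(x\mid n)$, and Bienvenu, Muchnik, Shen and Vereshchagin \cite{BMSV} proved the same for $K$. These formulas trade the oracle for a condition. The next one needs neither.

\begin{thm}[Downey, Liu, Ng and Turetsky \cite{DLNT}]\label{dlnt}
\[
K^{\emptyset'}(x)=^+\limsup_y\,[K(x,y)-K(y)].
\]
\end{thm}

By iterating it, those authors defined every $K^{\emptyset^{(n)}}$, and so $n$-randomness, from $K$ alone. How far does this go? Which other oracles can be removed? Can $C$ take the place of $K$? Which other randomness notions have such definitions? We answer these questions for the following language. Throughout, $H$ is either $K$ or $C$, and strings are identified with natural numbers.

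\begin{dfn}
The \emph{$H$-terms} are built from $0$ and the atoms $H(x_1,\dots,x_r)$, where the $x_i$ are variables for strings, by means of
\[
+,\quad -,\quad \max,\quad \min,\quad \sup_x,\quad \inf_x .
\]
They take values in $\mathbb Z\cup\{\pm\infty\}$, with $\infty-\infty$ read as $0$. An integer-valued function $F$ on $r$-tuples of strings is \emph{$H$-definable} if $F=^+T$ for some $H$-term $T$.
\end{dfn}

A term cannot mention an oracle, a condition, a particular string or a computable function. Limits are available, since
\[
\limsup_y T=\inf_z\sup_y\min\{T,\ H(y)-H(z)\},
\]
so the formulas of \cite{DLNT} are $K$-terms. The choice of universal machine does not affect which functions are definable.

Two obstructions are easy to see. Every term is arithmetical, and no term separates strings that carry the same information. To make the second precise, let $\hat y=y$ if $H=C$ and $\hat y=\seq{y,K(y)}$ if $H=K$, and put
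\[
e(x\mid y)=K(x\mid\hat y),\qquad d_H(x,y)=e(x\mid y)+e(y\mid x).
\]
So $d_C$ is the sum form of information distance \cite{BGLVZ}, and $d_K(x,y)=^+2K(x,y)-K(x)-K(y)$. Call $F$ \emph{$d_H$-Lipschitz} if for some constant $L$ we always have
\[
|F(\bar x)-F(\bar y)|\le L\Bigl(1+\sum_i d_H(x_i,y_i)\Bigr).
\]
Our main result is that there is no other obstruction.

\begin{thm}\label{functions}
A function is $H$-definable iff it is $d_H$-Lipschitz and lies within an additive constant of an arithmetical function.
\end{thm}

\begin{cor}\label{examples}\
\begin{enumerate}
\item Each of $K^A$ and $C^A$ is $C$-definable iff $A$ is arithmetical. In particular $K$ is $C$-definable. So are $K(\cdot\mid\cdot)$ and $C(\cdot\mid\cdot)$.
\item $K^A$ is $K$-definable iff $A$ is arithmetical and $K^A(x,K(x))=^+K^A(x)$. This holds for every arithmetical $A\ge_T\emptyset'$, and fails for some $\Delta^0_2$ set $A$.
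\item Neither $C$ nor $K(\cdot\mid\cdot)$ is $K$-definable.
\end{enumerate}
\end{cor}

For comparison, Solovay's expression for $K$ in terms of $C$ has an unbounded error term (see \cite{DH}), and Levin's exact expression for $C$ in terms of $K$ uses conditional complexity (see \cite{BS}).

\subsection{Reals and oracles}
An \emph{$H$-inequality} is a statement $T\le^+0$. It says that the term $T$ is bounded above as its free variables vary. To speak about a real $X$ we add \emph{length variables} $n$, ranging over $\omega$. They can be used as terms, they can be bound by $\sup$ and $\inf$, and $X\uh n$ can be an argument of $H$. For instance, $n-K(X\uh n)\le^+0$ defines 1-randomness.

Write $X\sim_HY$ if $d_H(X\uh n,Y\uh n)$ is bounded. The relation $\sim_C$ is the $rK$-equivalence of Downey, Hirschfeldt and LaForte \cite{DHL}.

\begin{thm}\label{reals}
A class of reals is defined by an $H$-inequality iff it is arithmetical and closed under $\sim_H$.
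\end{thm}

\begin{cor}\label{notions}
Each of the following is defined by a $C$-inequality: $n$-randomness, Martin-L\"of randomness relative to any fixed arithmetical oracle, weak 2-randomness, and Demuth randomness. No $K$- or $C$-inequality defines the class of reals that are $n$-random for all $n$.
\end{cor}

We can also evaluate a term using $H^A$ in place of $H$. The familiar laws of Kolmogorov complexity survive this change. Muchnik, Mezhirov, Shen and Vereshchagin \cite{MMSV} offered an explanation: a Borel property that ignores additive constants has the same truth value for all sufficiently powerful oracles. Their example of a property that does depend on the oracle refers to particular strings, the prefixes of $\Omega$. We show that no such reference is needed, and that every arithmetical pattern of dependence occurs. Here no real $X$ appears in the inequalities.

\begin{thm}\label{oracles}
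Let $\mathcal P$ be a class of oracles. There is an $H$-inequality that holds for $H^A$ exactly when $A\in\mathcal P$ iff $\mathcal P$ is arithmetical and closed under the equivalence relation $H^A=^+H^B$.
\end{thm}

This relation is Turing equivalence for $C$, and $LK$-equivalence for $K$.

\begin{cor}\label{nonrel}
There is an inequality that holds for $C^A$ iff $A$ is computable, and one that holds for $K^A$ iff $A$ is $K$-trivial. For either choice of $H$, the set of true $H$-inequalities is many-one equivalent to true arithmetic.
\end{cor}

The first assertion is an analogue of the failure of homogeneity in the Turing degrees \cite{Sh}.

\subsection{Removing arithmetic}
All three theorems come from one elimination result. An \emph{extended term} may use a further sort of \emph{number variables} $m$, ranging over $\omega$, which can be bound by $\sup$ and $\inf$. Any arithmetical function of number variables may be used as a term, and, if it is nonnegative, as an argument of $H$. String variables and length variables may not be arguments of such functions. An extended term is \emph{finite} if all its subterms take only finite values.

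\begin{thm}\label{transfer}
From an extended term $\Phi$ with no free number variables we can effectively obtain an $H$-term $T$ such that $T=^+\Phi$ whenever $\Phi$ is finite. The same $T$ works for every real $X$, and for $H^A$ for every oracle $A$.
\end{thm}

The difficulty is that $H$ is known only up to a constant, and that neighbouring numbers carry the same information. We therefore read a term as a statement that is true when the value is large and false when it is at most $0$. In \S\ref{coding} we code finite sets by parameters in this sense. The model here is the coding lemma of Slaman and Woodin \cite{SW} for the Turing degrees, though the mechanism is different. (Strings were studied as a finite version of the Turing degrees in \cite{CMRSV}.) In \S\ref{ratios} we code a number $m$ by two complexities in the ratio $2^m$, and define arithmetic on codes. In \S\ref{eliminate} we recover the \emph{string} $m$ as the information common to all codes of $m$, and prove Theorem \ref{transfer}. The other results follow in \S\ref{deffun} and \S\ref{last}.

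\subsection{Standard facts}
We use the following, all of which relativize; see \cite{DH,SUV}. Inside $O(\cdot)$, $\log t$ means $\log_2(|t|+2)$.
\begin{itemize}
\item $C(x)=K(x)\pm O(\log K(x))$.
\item Symmetry of Information: $K(x,y)=^+K(y)+K(x\mid y,K(y))$. This remains true with an extra condition throughout.
\item Submodularity: $K(x,y,z)+K(x)\le^+K(x,y)+K(x,z)$.
\item The maximum of $C(\sigma)$ over strings of length $n$ is $n\pm O(1)$, and that of $K(\sigma)$ is $n+K(n)\pm O(1)$.
\item Chaitin's counting theorems: for each $b$, the number of $\sigma$ of length $n$ with $H(\sigma)\le H(n)+b$ is bounded independently of $n$.
\item $K(K(n)\mid n)$ is unbounded (G\'acs \cite{Ga}).
\end{itemize}
For both choices of $H$ we have the triangle inequality
\[
e(x\mid z)\le^+e(x\mid y)+e(y\mid z).
\]
For $K$ it follows from Symmetry of Information and submodularity.

\section{Differences of complexities}\label{diff}

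From here to the end of \S\ref{eliminate} we fix an oracle and suppress it. Complexity and computability are relative to this oracle, and constants may depend on it. The terms we construct do not depend on it, and ``arithmetical'' is never relativized. We write $d$ for $d_H$, $T^+$ for $\max\{T,0\}$, and $|T|$ for $\max\{T,-T\}$.

An induction shows that terms are \emph{stable}: if $T$ has $L$ occurrences of atoms, and every value of every atom changes by at most $b$, then finite values of $T$ change by at most $Lb$ and infinite values do not change.

It is convenient to allow \emph{integer variables}, ranging over $\mathbb Z$, as additional atoms, and to take suprema and infima over them. This adds nothing when they are all bound. Indeed, $H$ is unbounded and $H(x+1)=^+H(x)$, so the values of $H(a)-H(b)$ come within a fixed constant of every integer. By stability, a bound integer variable can be replaced by $H(a)-H(b)$, with $a$ and $b$ bound instead, at the cost of an additive constant.

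Put
\[
\rho(x\mid y)=H(x,y)-H(y).
\]
This term is bounded below. Let $\iota(x,y)\ge1$ be the position of $x$ in the standard enumeration of the set $\{x':H(x',y)\le H(x,y)\}$. It is computable from $x$, $y$ and $H(x,y)$. The next lemma is a standard counting argument; compare \cite{BS}.

\begin{lem}\label{count}
Both $\log_2\iota(x,y)$ and $K(x\mid y,H(y))$ are equal to
\[
\rho(x\mid y)\pm O(\log\rho(x\mid y)).
\]
\end{lem}

\begin{proof}
Let $u=\rho(x\mid y)$, $n=H(y)$ and $j=K(x\mid y,n)$. Let $l$ be the integer part of the logarithm of the size of the set above.

If $H=K$, Symmetry of Information gives $l\le^+u$. Suppose $H=C$. Fewer than $2^{n+u+1}$ pairs have complexity at most $n+u$, so fewer than $2^{n+u+1-l}$ strings are the second component of at least $2^l$ such pairs. These strings can be enumerated from $n+u$ and $l$, and $y$ is among them. Describe $y$ by a self-delimiting code for $(u,l)$, followed by an index of exactly $n+u+1-l$ bits, whose length reveals $n$. This gives $n\le n+u-l+O(\log u+\log l)$. So in both cases
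\[
\log_2\iota(x,y)\le u+O(\log u).
\]
Since $x$ is computable from $y,n,u$ and $\iota(x,y)$, we get $j\le\log_2\iota(x,y)+O(\log u)$. Finally, $(x,y)$ is described by a self-delimiting code for $j$, a program of length $j$ for $x$ given $(y,n)$, and a description of $y$ of length $n$. Hence $u\le j+O(\log j)$. The three inequalities give the lemma.
\end{proof}

For all $x,y,m$ we have $K(x\mid y,H(y))\le^+e(x\mid m)+K(m\mid y,H(y))$. This is immediate for $C$, and is the triangle inequality for $K$. So Lemma \ref{count} yields
\begin{equation}\label{upper}
\rho(x\mid y)\le^+2e(x\mid m)+2K(m\mid y,H(y)).
\end{equation}

\begin{lem}\label{pad}
For every string $x$ and number $v$ there is a string $w$ of length $v$ with $H(w)=v\pm O(\log v)$ and $K(x\mid w,H(w))\ge^+e(x\mid v)$.
\end{lem}

\begin{proof}
Choose $w$ of length $v$ with $K(w\mid x,\hat v,K(x\mid\hat v))\ge v$. Then
\[
K(x\mid\hat v)+v\le^+K(x,w\mid\hat v)\le^+v+K(x\mid w,\hat v),
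\]
so $K(x\mid w,\hat v)\ge^+e(x\mid v)$. Also $K(w\mid\hat v)=^+v$. If $H=K$ this gives $K(w)=^+v+K(v)$. If $H=C$ it gives $C(w)=^+v$, because $C(w)=v-i$ implies $K(w\mid v)\le v-i+O(\log i)$. In either case $K(H(w)\mid w,\hat v)=O(1)$, and hence $K(x\mid w,H(w))\ge^+K(x\mid w,\hat v)$.
\end{proof}

\begin{lem}\label{distance}
The term $E(x\mid y)=\sup_w\rho(x\mid y,w)$ satisfies
\[
\tfrac12e(x\mid y)\le^+E(x\mid y)\le^+2e(x\mid y).
\]
Consequently $|H(x,\bar z)-H(y,\bar z)|\le^+2d(x,y)$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{upper}, as $y$ is computable from $\seq{y,w}$. For the lower bound take $w$ from Lemma \ref{pad} with $v=y$. Then $y$ is computable from $w$, so by Lemma \ref{count},
\[
\rho(x\mid y,w)=^+\rho(x\mid w)\ge^+\tfrac12K(x\mid w,H(w))\ge^+\tfrac12e(x\mid y).
\]
The last assertion holds because $H(x,\bar z)\le^+H(x,y,\bar z)\le^+H(y,\bar z)+E(x\mid y)$.
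\end{proof}

\section{Coding finite sets}\label{coding}

The sets we code consist of pairs of integers. It is essential that the two coordinates can have unrelated sizes.

\begin{lem}\label{code}
There are a term $G(\bar p;t,t')$, with $t,t'$ integer variables, and a computable function $\beta(n,k)\ge2k$, with the following property. Let $k\ge1$, let $\emptyset\ne S\subseteq\{0,\dots,n\}$, let $u,u'\ge\beta(n,k)$, and put $\br_i=(2^iu,2^iu')$. Then for some value of $\bar p$:
\begin{enumerate}
\item[(a)] $G(\bar p;\br_i)\ge k$ for all $i\in S$.
\item[(b)] If $G(\bar p;t,t')>-k$, then $(t,t')$ is \emph{near} $\br_i$ for some $i\in S$, meaning that $|t-2^iu|\le10^{-4}u$ and $|t'-2^iu'|\le10^{-4}u'$.
\end{enumerate}
\end{lem}

The idea is to mark a few entries, at random addresses of length $\ell$, in a large random table. Naming one marked entry takes $\ell$ bits, while anything that depends on two of them reveals $2\ell$ bits. A threshold of $3\ell/2$ therefore isolates single entries.

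\begin{proof}
The tuple $\bar p$ consists of string variables $Q,M,B,M',B'$ and integer variables $\lambda,N,g,N',g'$. Put
\[
\Gamma(a,t)=g-\max\{\rho(a\mid M),\ N-H(a),\ |\rho(a\mid B)-t|\}.
\]
Define $\Gamma'(a',t')$ in the same way from the primed variables, and let
\[
G(\bar p;t,t')=\sup_{a,a'}\min\{\lambda-\rho(a,a'\mid Q),\ \Gamma(a,t),\ \Gamma'(a',t')\}.
\]

\smallskip
\emph{The parameters.}
Let $\ell=2c(n+k)$, where $c$ is a sufficiently large constant, and let $\lambda=3\ell/2$. An \emph{address} is a string of length $\ell$. We describe the unprimed objects. The primed ones are obtained from $u'$ in the same way, and obey the corresponding estimates.

Let $N=2^nu$ and $g=\lfloor\sqrt u\rfloor$. We write $\Delta$ for error terms of size $O((n+1)(\ell+\log u))$. Choose $\beta$ so that, when $u\ge\beta(n,k)$, the number $k$ and each error term $\Delta$ below are at most $g/10$, and $3^{n+3}g\le10^{-4}u$.

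Take a string $P$ of length $2^\ell N$ with $K(P)\ge2^\ell N$. Cut it into blocks $p_j$ of length $N$, one for each address $j$. For a set $I$ of addresses, let $p_I$ be the concatenation of the blocks $p_j$ with $j\in I$, in order. Since $P$ can be rebuilt from $p_I$, $I$ and the remaining blocks,
\begin{equation}\label{blocks}
K(p_I)=|I|N\pm\Delta\qquad\text{whenever }|I|\le2n+2.
\end{equation}

Let $Q=\seq{P,P',n,\ell,u,u'}$. Choose addresses $(j_i)_{i\in S}$ whose concatenation has prefix-free complexity at least $|S|\ell$ given $Q,H(Q),S$. Then
\begin{equation}\label{two}
K(j_i,j_{i'}\mid Q,H(Q))\ge2\ell-O(\log n)\qquad\text{for }i\ne i'.
\end{equation}
In particular these addresses are distinct. Let $J$ be the set of them. The same $J$ is used for both tables.

Let $M=p_J$, and obtain $B$ from $M$ by deleting the first $2^iu$ bits of each block $p_{j_i}$. By \eqref{blocks}, $K(B)=|B|\pm\Delta$ and $K(p_{j_i},B)=|B|+2^iu\pm\Delta$. Hence
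\begin{equation}\label{value}
\rho(p_{j_i}\mid B)=2^iu\pm\Delta .
\end{equation}

\smallskip
\emph{Proof of} (a).
Take $a=p_{j_i}$ and $a'=p'_{j_i}$. This pair is computable from $Q$ and $j_i$, so by Lemma \ref{count}, $\rho(a,a'\mid Q)\le\ell+O(\log\ell)\le\lambda-k$. Also $\rho(a\mid M)\le\Delta$. With \eqref{blocks} and \eqref{value}, this gives $\Gamma(a,2^iu)\ge g-\Delta\ge k$. The same holds for $\Gamma'$.

\smallskip
\emph{Proof of} (b).
Let $a,a'$ witness that $G(\bar p;t,t')>-k$. By Lemma \ref{count},
\begin{equation}\label{witness}
K(a\mid p_J)\le2g,\qquad K(a)\ge N-2g,\qquad |\rho(a\mid B)-t|\le g+k,
\end{equation}
and
\begin{equation}\label{cheap}
K(a,a'\mid Q,H(Q))\le\lambda+k+O(\log\ell).
\end{equation}
The complexities of tuples made from $a$ and from the strings in \eqref{blocks} are $O((n+1)N)$. So their logarithms are absorbed in $\Delta$. Put $g_r=2\cdot3^rg$.

\begin{claim}\label{meet}
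Let $I_1,I_2$ be sets of at most $n+1$ addresses, and let $r\le n+1$. If $K(a\mid p_{I_1})\le g_r$ and $K(a\mid p_{I_2})\le g_r$, then $K(a\mid p_{I_1\cap I_2})\le g_{r+1}$.
\end{claim}

\begin{proof}
Apply submodularity to $\seq{a,p_{I_1\cap I_2}}$, $p_{I_1}$ and $p_{I_2}$. Using \eqref{blocks},
\begin{align*}
K(a,p_{I_1\cap I_2})&\le K(a,p_{I_1})+K(a,p_{I_2})-K(p_{I_1\cup I_2})+\Delta\\
&\le|I_1\cap I_2|N+2g_r+\Delta .
\end{align*}
By Symmetry of Information and \eqref{blocks}, $K(a\mid p_{I_1\cap I_2})\le2g_r+\Delta\le g_{r+1}$.
\end{proof}

\begin{claim}\label{support}
There is a nonempty $I\subseteq J$ with $K(a\mid p_I)\le g_{n+1}$ that can be computed from $a$, $Q$ and $O(\log n)$ further bits.
\end{claim}

\begin{proof}
Start with $I=J$ and $r=0$, so that $K(a\mid p_I)\le g_r$. As long as some proper subset $I_1$ of $I$ has $K(a\mid p_{I_1})\le g_{r+1}$, replace $I$ by $I_1$ and increase $r$ by one. This stops with $r\le n+1$. The final $I$ is nonempty, since $K(a)\ge N-2g$ is much larger than $g_{n+1}$.

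Suppose that $I_2$ is any set of $|I|$ addresses with $K(a\mid p_{I_2})\le g_r$. By Claim \ref{meet} and the stopping rule, $I\cap I_2=I$, so $I_2=I$. Given $a,Q,r$ and $|I|$, we can therefore find $I$ by searching for such a set.
\end{proof}

Let $I'\subseteq J$ be the corresponding set for $a'$. If $I\cup I'$ contained two addresses, then by \eqref{cheap} and Claim \ref{support} that pair would have complexity at most
\[
3\ell/2+k+O(\log\ell+\log n)
\]
given $Q,H(Q)$. For large $c$ this contradicts \eqref{two}. Note that neither bound involves $u$ or $u'$. Hence $I=I'=\{j_i\}$ for a single $i\in S$.

Write $p=p_{j_i}$. Then $K(a\mid p)\le g_{n+1}$, and by \eqref{witness},
\[
K(p\mid a)\le K(p)+K(a\mid p)-K(a)+\Delta\le g_{n+1}+3g .
\]
So $|H(a,B)-H(p,B)|\le g_{n+1}+4g$. Now \eqref{value} and \eqref{witness} give
\[
|t-2^iu|\le g_{n+1}+6g\le3^{n+3}g\le10^{-4}u .
\]
The same argument applies to $t'$, with the same $i$.
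\end{proof}

\section{Numbers as ratios}\label{ratios}

We first use coded sets to express the existence of a finite sequence. Let $\bt=(t,t')$ and $\bs=(s,s')$ be pairs of integer variables. Given terms $\Start(\bt)$, $\Step(\bt,\bs)$ and $\Stop(\bt)$, which may have other free variables, put
\[
\Next(\bt)=\sup_{\bs}\min\{G(\bar p;\bs),\ \Step(\bt,\bs),\ s-t,\ z-s\},
\]
where $z$ is an integer variable, and
\begin{multline*}
\Chain=\sup_{\bar p,z}\min\Bigl\{\sup_{\bt}\min\{G(\bar p;\bt),\Start(\bt)\},\\
\inf_{\bt}\max\{-G(\bar p;\bt),\Stop(\bt),\Next(\bt)\}\Bigr\}.
\end{multline*}

\begin{lem}\label{chain}\
\begin{enumerate}
\item[(a)] If $\Chain>0$, there are $\bt_0,\dots,\bt_r$ such that $\Start(\bt_0)$, $\Stop(\bt_r)$ and all $\Step(\bt_j,\bt_{j+1})$ are positive.
\item[(b)] Let $k,u,u'$ and $S=\{i_0<\dots<i_r\}$ be as in Lemma \ref{code}. Suppose that $\Start(\br_{i_0})\ge k$, that $\Step(\bt,\br_{i_{j+1}})\ge k$ for all $j<r$ and all $\bt$ near $\br_{i_j}$, and that $\Stop(\bt)\ge k$ for all $\bt$ near $\br_{i_r}$. Then $\Chain\ge k$.
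\end{enumerate}
\end{lem}

\begin{proof}
For (a), fix witnesses $\bar p,z$, and a pair $\bt_0$ at which $G$ and $\Start$ are positive. Whenever $G(\bar p;\bt_j)>0$, either $\Stop(\bt_j)>0$, or $\Next(\bt_j)>0$ supplies a pair $\bt_{j+1}$ at which $G$ is again positive. The first coordinates increase and stay below $z$, so this process ends.

For (b), take $\bar p$ from Lemma \ref{code} and $z=2^nu+k$. Each $\bt$ either has $-G(\bar p;\bt)\ge k$ or is near some $\br_{i_j}$. In the second case, if $j=r$ then $\Stop(\bt)\ge k$. If $j<r$, then $\bs=\br_{i_{j+1}}$ witnesses $\Next(\bt)\ge k$, because $s-t\ge u/2\ge k$.
\end{proof}

\begin{dfn}
A \emph{code} is a pair of integers $c=(u,v)$, and its \emph{size} is $u$. If $u,v>0$, let $m(c)$ be the element of $\omega$ nearest to $\log_2(v/u)$; otherwise let $m(c)=0$. We call $c$ an \emph{accurate} code for $m$ if $u>0$ and $|v-2^mu|\le10^{-2}\,2^mu$. It is a \emph{sharp} code for $m$ if this holds with $10^{-4}$ in place of $10^{-2}$.
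\end{dfn}

\begin{lem}\label{eq}
There is a term $\Eq(c,c')$ such that:
\begin{enumerate}
\item[(a)] If $\Eq(c,c')>0$, then $c'$ is an accurate code for $m(c)$.
\item[(b)] If $k\ge1$, $c$ is an accurate code for $m$, $c'$ is a sharp code for $m$, and both have size at least $\beta(m,k)$, then $\Eq(c,c')\ge k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c=(u,v)$ and $c'=(u',v')$, let $\Eq$ be the term $\Chain$ formed from
\begin{align*}
\Start&=\min\{u-1000|t-u|,\ u'-1000|t'-u'|\},\\
\Step&=\min\{u-1000|s-2t|,\ u'-1000|s'-2t'|\},\\
\Stop&=\min\{v-10|t-v|,\ v'-1000|t'-v'|\}.
\end{align*}
For (a), take the sequence from Lemma \ref{chain}(a). The numbers $u,u',v,v'$ are positive. By induction $|t_j-2^ju|<(2^{j+1}-1)u/1000$, and likewise for $t'_j$. Since $\Stop(\bt_r)>0$,
\[
0.9<\frac{v}{2^ru}<1.12\qquad\text{and}\qquad0.99<\frac{v'}{2^ru'}<1.01 .
\]
So $m(c)=r$, and $c'$ is an accurate code for $r$.

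For (b), apply Lemma \ref{chain}(b) with $S=\{0,\dots,m\}$. Each of the required values of $\Start$, $\Step$ and $\Stop$ is at least $0.7\min\{u,u'\}\ge k$.
\end{proof}

\begin{lem}\label{add}
There is a term $\Add(c_1,c_2,c_3)$ such that:
\begin{enumerate}
\item[(a)] If $\Add(c_1,c_2,c_3)>0$, then $m(c_1)+m(c_2)=m(c_3)$.
\item[(b)] If $m_1+m_2=m_3$ and $k\ge1$, then $\Add(c_1,c_2,c_3)\ge k$ whenever the $c_i$ are accurate codes for the $m_i$ of sufficiently large size.
\end{enumerate}
There is a term $\Div(c_1,c_2)$ with the same properties for the relation ``$m_1$ divides $m_2$''.
\end{lem}

\begin{proof}
Let
\[
\Add=\sup_{r,s,t}\min\{\Eq(c_1,(r,s)),\ \Eq(c_2,(s,t)),\ \Eq(c_3,(r,t))\}.
\]
If this is positive, then $s/r$, $t/s$ and $t/r$ are within one percent of $2^{m(c_1)}$, $2^{m(c_2)}$ and $2^{m(c_3)}$. This gives (a). For (b), take $r$ large, $s=2^{m_1}r$ and $t=2^{m_3}r$.

Let $\Div=\sup_u\Chain$, where
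\begin{align*}
\Start&=\Add((u,t),(u,t),(u,t)),\\
\Step&=\Add((u,t),c_1,(u,s)),\\
\Stop&=\Add((u,t),(u,u),c_2).
\end{align*}
If $\Div>0$, we obtain a sequence along which $m(u,t_j)$ starts at $0$, increases by $m(c_1)$ at each step, and ends at $m(c_2)$. So $m(c_1)$ divides $m(c_2)$.

Conversely, suppose $m_1$ divides $m_2$. Apply Lemma \ref{chain}(b), with $S$ the set of multiples of $m_1$ that are at most $m_2$, and with $u'=u$ large. If $\bt$ is near $\br_i$, then $(u,t)$ is an accurate code for $i$ of size $u$. So the hypotheses follow from finitely many instances of (b) for $\Add$.
\end{proof}

\section{Eliminating the numbers}\label{eliminate}

Consider a term $T(\bar x,c_1,\dots,c_r)$, where $\bar x$ lists its other free variables. Fix $\bar x$ and numbers $\bar m$. Let $\underline T(\bar x,\bar m)$ and $\overline T(\bar x,\bar m)$ be the $\liminf$ and the $\limsup$ of $T(\bar x,\bar c)$, as each $c_i$ ranges over the accurate codes for $m_i$ and the least of their sizes tends to infinity. When $r=0$, both are just $T$.

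An integer-valued function $\Phi(\bar x,\bar m)$ is \emph{represented} by $T$ if $\underline T=^+\Phi=^+\overline T$. The convergence need not be uniform in $\bar x$ or $\bar m$. The next lemma allows us to take suprema nevertheless.

\begin{lem}\label{quant}
Let $\xi$ be one of the variables $\bar x,\bar m$. There is a term $U$, in which $\xi$ (or its code) is not free, such that
\[
\sup_\xi(\underline T)^+\le\underline U\le\overline U\le\sup_\xi(\overline T)^+ .
\]
\end{lem}

\begin{proof}
Write $c'_i=(u'_i,v'_i)$, let $z$ be an integer variable, and put
\[
T^\sharp(\bar x,\bar c)=\inf_z\sup_{\bar c'}\min\Bigl\{T(\bar x,\bar c'),\ \min_i\Eq(c_i,c'_i),\ \min_i(u'_i-z)\Bigr\}.
\]
If $r=0$, let $T^\sharp=T$.

Suppose $T^\sharp(\bar x,\bar c)\ge b>0$. By Lemma \ref{eq}(a), there are accurate codes $c'_i$ for $m(c_i)$, of arbitrarily large size, with $T(\bar x,\bar c')\ge b$. So for \emph{every} $\bar c$,
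\[
T^\sharp(\bar x,\bar c)\le\overline T(\bar x,m(c_1),\dots,m(c_r))^+ .
\]
Now suppose $\underline T(\bar x,\bar m)\ge b>0$, and let each $c_i$ be an accurate code for $m_i$ of size at least $\beta(m_i,b)$. Taking $c'_i=(u',2^{m_i}u')$ with $u'$ large, Lemma \ref{eq}(b) shows that $T^\sharp(\bar x,\bar c)\ge b$.

Let $U=(\sup_\xi T^\sharp)^+$, where the supremum is over $c_i$ if $\xi$ is $m_i$. The first observation gives the upper bound. The second, applied to one value of $\xi$ at a time, gives the lower bound.
\end{proof}

\begin{lem}\label{closure}
The representable functions are closed under $+$, $-$, $\max$ and $\min$, and under those suprema and infima that are everywhere finite.
\end{lem}

\begin{proof}
The first four operations are clear. Lemma \ref{quant} handles $\sup_\xi\Phi^+$. If $\Psi\ge0$, then with $t$ an integer variable,
\[
\inf_\xi\Psi=\sup_t\Bigl(t-2\sup_\xi(t-\Psi)^+\Bigr)^+ .
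\]
In general, $\sup_\xi\Phi=\sup_\xi\Phi^+-\inf_\xi(-\Phi)^+$ and $\inf_\xi\Phi=-\sup_\xi(-\Phi)$.
\end{proof}

\begin{lem}\label{relations}
Let $R$ be an arithmetical relation, and let $\Phi\ge0$ be representable. The function equal to $\Phi$ where $R(\bar m)$ holds, and to $0$ elsewhere, is representable.
\end{lem}

\begin{proof}
Let $\chi_R(t,\bar m)$ be $t^+$ if $R(\bar m)$ holds, and $0$ otherwise. The required function is $\sup_t\min\{\chi_R,\Phi\}$, so it suffices to represent $\chi_R$. For the graph of addition and for divisibility, use $\min\{t,\Add\}^+$ and $\min\{t,\Div\}^+$. Negation, conjunction and existential quantification correspond to subtraction from $t^+$, to $\min$ and to $\sup$. Finally, every arithmetical relation is first-order definable from addition and divisibility, because $n^2+n$ is the least common multiple of $n$ and $n+1$ (see \cite{Ro}).
\end{proof}

So far a coded number has no connection with the string that it names. We now make this connection.

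\begin{lem}\label{link}
There is a term $\Lambda(x,c)$ with
\[
\tfrac12e(x\mid m)\le^+\underline\Lambda(x,m)\le\overline\Lambda(x,m)\le^+2e(x\mid m).
\]
\end{lem}

\begin{proof}
A pair of strings $a,b$ determines the code $c_{a,b}=(\rho(a\mid b),H(a,b))$. Put
\[
\Lambda(x,c)=\Bigl(\sup_{a,b}\min\{\Eq(c,c_{a,b}),\ \rho(x\mid a,b)\}\Bigr)^+ .
\]
Let $c$ be an accurate code for $m$.

For the upper bound, we need only consider $a,b$ with $\Eq(c,c_{a,b})>0$. Then $c_{a,b}$ is an accurate code for $m$. By Lemma \ref{count}, if $\rho(a\mid b)$ exceeds a fixed constant, then $\log_2\iota(a,b)$ is within ten percent of it. In that case $m$ is the integer nearest to
\[
\log_2\frac{H(a,b)}{\log_2\iota(a,b)},
\]
which is computable from $a,b$ and $H(a,b)$. Otherwise $O(1)$ bits specify $\rho(a\mid b)$, and hence $m$. Either way $K(m\mid a,b,H(a,b))=O(1)$. By \eqref{upper}, $\rho(x\mid a,b)\le^+2e(x\mid m)$.

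For the lower bound, let $j=e(x\mid m)$. Choose a large odd number $u$, computably from $m$ and $j$, and let $v=2^mu$. Take $w$ from Lemma \ref{pad} for $x$ and $v$, and write $w=ab$ with $|a|=u$. As $u$ is the odd part of $|w|$, the string $w$ and the pair $(a,b)$ are computable from each other. Thus
\[
H(a,b)=v\pm O(\log v),\qquad H(b)=v-u\pm O(\log v).
\]
Since $\log_2v=m+\log_2u$, we can choose $u$ so that $c_{a,b}$ is a sharp code for $m$ of size at least $\beta(m,j+1)$. Then $\Eq(c,c_{a,b})>j$ as soon as $c$ has size at least $\beta(m,j+1)$.

Because $v$ is computable from $m$ and $j$, we have $e(v\mid m)=O(\log j)$. By the triangle inequality,
\[
K(x\mid w,H(w))\ge^+e(x\mid v)\ge j-O(\log j).
\]
Lemma \ref{count} now gives $\rho(x\mid a,b)=^+\rho(x\mid w)\ge j-O(\log j)\ge^+j/2$.
\end{proof}

Lemma \ref{link} loses a constant factor, but that is enough to recover complexities up to an additive constant.

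\begin{lem}\label{mixed}
The function $H(\bar x,\bar m)$ is representable.
\end{lem}

\begin{proof}
Consider $T(z,y,c)=E(z\mid y)-4\Lambda(z,c)$, with $z$ a string variable. By Lemmas \ref{distance} and \ref{link} and the triangle inequality,
\[
\overline T(z,y,m)\le^+2e(z\mid y)-2e(z\mid m)\le^+2e(m\mid y),
\]
while $\underline T(m,y,m)\ge^+\frac12e(m\mid y)$. Apply Lemma \ref{quant} to $T$ and $z$, and add $\Lambda(y,c)$ to the result. We obtain a term $D(y,c)$ with
\[
\tfrac12d(y,m)\le^+\underline D(y,m)\le\overline D(y,m)\le^+2d(y,m).
\]
Now consider $T_1=H(\bar x,\bar y)-4\sum_iD(y_i,c_i)$. By Lemma \ref{distance}, $\overline{T_1}\le^+H(\bar x,\bar m)$ for all $\bar y$. At $\bar y=\bar m$ we have $\underline{T_1}\ge^+H(\bar x,\bar m)$. Applying Lemma \ref{quant} to each $y_i$ in turn gives the required term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
We first represent the function $j\mapsto j$ of a number variable. Up to an additive constant it equals
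\[
\sup\{C(\sigma):|\sigma|=j\}\qquad\text{or}\qquad\sup\{K(\sigma):|\sigma|=j\}-K(j),
\]
according to the choice of $H$. Treating $\sigma$ as a number variable, this is representable by Lemmas \ref{closure}, \ref{relations} and \ref{mixed}.

The same lemmas now represent every arithmetical $f\ge0$, as $\sup\{j:j=f(\bar m)\}$, and hence every arithmetical $f=f^+-(-f)^+$. They also represent
\[
H(\bar x,f_1(\bar m),\dots,f_s(\bar m))=\sup\{H(\bar x,\bar\jmath):j_i=f_i(\bar m)\text{ for all }i\}.
\]
An argument $X\uh n$ is handled by substituting it for a string variable. So all atoms of extended terms are representable. By Lemma \ref{closure}, so is every finite extended term $\Phi$.

If $\Phi$ has no free number variables, then its representing term $T$ satisfies $T=^+\Phi$. Remove the bound integer variables from $T$ as in \S\ref{diff}. The construction of $T$ was effective, and depended on neither the oracle nor $X$.
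\end{proof}

\section{Definable functions}\label{deffun}

\begin{proof}[Proof of Theorem \ref{functions}]
Terms are arithmetical because $H$ is. A finite-valued term is $d_H$-Lipschitz by stability and Lemma \ref{distance}.

Conversely, let $F$ be $d_H$-Lipschitz with integer constant $L$. We may assume that $F$ itself is arithmetical. As in McShane's formula for Lipschitz functions \cite{Mc},
\[
F(\bar x)=^+\sup_{\bar m}\Bigl[F(\bar m)-2L\sum_i\bigl(E(x_i\mid m_i)+E(m_i\mid x_i)\bigr)\Bigr].
\]
Indeed, by Lemma \ref{distance} the bracket is at most $F(\bar x)+O(1)$, and it attains $F(\bar x)-O(1)$ at $\bar m=\bar x$. The right side is a finite extended term without free number variables, so Theorem \ref{transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Suppose $H^A=^+F$ with $F$ arithmetical. For a suitable $b$, the real $A$ is a path through the arithmetical tree
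\[
\{\sigma:F(\sigma\uh n)\le F(n)+b\text{ for all }n\le|\sigma|\}.
\]
By the counting theorems relative to $A$, this tree has bounded width. So $A$ is an isolated path, and is arithmetical. All the functions in (1) are $d_C$-Lipschitz, and (1) follows.

For (2), note that $d_K(x,\seq{x,K(x)})$ is bounded, so the stated condition is necessary. It also makes $K^A$ $d_K$-Lipschitz, since then
\[
K^A(x)\le^+K^A(y,K(y))+K(x\mid y,K(y))\le^+K^A(y)+d_K(x,y).
\]
The condition clearly holds if $A\ge_T\emptyset'$.

We build a $\Delta^0_2$ counterexample by finite extensions. At stage $b$ we have a string $\sigma$. Let $\tilde x$ be a self-delimiting code for $x$, and find $k$ such that $K^A(x)\le k$ for all $x$ and all $A\succ\sigma\tilde x$. Given $x$, search for successive extensions of $\sigma\tilde x$, on each of which one more oracle program of length at most $k+b$ halts. The search succeeds only finitely often. Let $\tau_x$ be the last string reached. For $A\succ\tau_x$, every string of $A$-complexity at most $k+b$ is among the outputs found. There are fewer than $2^{k+b+1}$ outputs, and they are enumerated effectively from $x$. As $K(K(x)\mid x)$ is unbounded, for some $x$ the pair $\seq{x,K(x)}$ is not among them. Using $\emptyset'$, find such an $x$ and extend $\sigma$ to $\tau_x$. This ensures $K^A(x,K(x))>K^A(x)+b$.

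For (3), $K(K(v)\mid v)$ is unbounded while $K(K(v)\mid\seq{v,K(v)})$ is bounded. So $K(\cdot\mid\cdot)$ is not $d_K$-Lipschitz. Next, take the string $w$ chosen in the proof of Lemma \ref{pad} for $H=C$ and $x=K(v)$. It satisfies $K(w\mid v,K(v))=^+v$, so $K(w)=^+v+K(v)$. Hence
\[
K(K(w)\mid w,C(w))=^+K(K(v)\mid w,C(w))\ge^+K(K(v)\mid v).
\]
By Lemma \ref{count}, $C(w,K(w))-C(w)$ is unbounded. So $C$ is not $d_K$-Lipschitz either.
\end{proof}

\section{Definable classes of reals and of oracles}\label{last}

A term cannot read the bits of a real or of an oracle. It can, however, confine the real to a tree of bounded width, and a finite amount of advice then isolates a path. In the next lemma terms are evaluated using $H^A$, possibly with a real $X$.

\begin{lem}\label{paths}
Let $\Psi(\sigma)$ be a finite extended term whose only free variable is a number variable $\sigma$. Suppose that for each $b$, the number of strings $\sigma$ of length $n$ with $\Psi(\sigma)<b$ is bounded independently of $n$. Let $\mathcal Y$ be the class of reals along which $\Psi$ is bounded above, and let $\mathcal P$ be an arithmetical class. Then each of the following is expressed by an $H$-inequality, obtained effectively from $\Psi$ and a definition of $\mathcal P$:
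\begin{enumerate}
\item[(a)] $\mathcal Y\cap\mathcal P\ne\emptyset$;
\item[(b)] some $Y\in\mathcal Y\cap\mathcal P$ has $H^Y=^+H^A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be a number variable. For an arithmetical relation $R$, let $\tv R$ be $4\kappa$ if $R$ holds and $-4\kappa$ otherwise. Taking a minimum with $\tv R$, or a maximum with $-\tv R$, lets us restrict suprema and infima of quantities in $[-4\kappa,4\kappa]$ to $R$. An empty supremum then has value $-4\kappa$. Put
\[
W(\kappa,\tau)=\min\Bigl\{4\kappa,\ \inf_{Y\succ\tau}\sup_n\Psi(Y\uh n)^+\Bigr\}.
\]
By K\"onig's Lemma this is given by the finite extended term
\[
\sup_l\ \inf_{\tau'\succeq\tau,\ |\tau'|\ge l}\ \sup_{i\le|\tau'|}\ \min\{4\kappa,\Psi(\tau'\uh i)^+\}.
\]
With $\tau_0,\tau_1$ ranging over pairs of incomparable extensions of $\sigma$, let
\[
\Iso(\kappa,\sigma)=\min\Bigl\{2\kappa-W(\kappa,\sigma),\ \inf_{\tau_0,\tau_1}\max\{W(\kappa,\tau_0),W(\kappa,\tau_1)\}-2\kappa\Bigr\}.
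\]
We extend the notation $\tv\varphi$ to arithmetical formulas $\varphi$ with a set variable $Y$. Let
\[
\tv{i\in Y}=\sup\{2\kappa-W(\kappa,\tau):\tau\succeq\sigma,\ \tau(i)=1\},
\]
and interpret $\neg,\wedge,\exists$ by $-,\min,\sup$. These are finite extended terms in $\kappa$, $\sigma$ and the free number variables of $\varphi$.

\begin{claim}\label{sound}
If $\Iso(\kappa,\sigma)>0$, there is $Y\in\mathcal Y$ such that $\tv\varphi>0$ whenever $\varphi(Y)$ is true, and $\tv\varphi<0$ whenever it is false.
\end{claim}

\begin{proof}
Since $W(\kappa,\sigma)<2\kappa$, some $Y\succ\sigma$ has $\Psi<2\kappa$ along it. Then $W<2\kappa$ on the prefixes of $Y$. Any other extension of $\sigma$ is incomparable with such a prefix, and so has $W>2\kappa$. This proves the claim for atomic formulas. The rest is an induction, using the fact that all values are integers.
\end{proof}

\begin{claim}\label{complete}
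If $Y\in\mathcal Y$ and $\kappa$ is large, there is $\sigma$ with $\Iso(\kappa,\sigma)\ge\kappa$ such that $\tv\varphi\ge\kappa$ whenever $\varphi(Y)$ is true, and $\tv\varphi\le-\kappa$ whenever it is false.
\end{claim}

\begin{proof}
Let $\kappa\ge1$ bound $\Psi$ along $Y$. Only finitely many reals have $\Psi<4\kappa$ along them. Let $\sigma\prec Y$ separate $Y$ from the others. Then $W\le\kappa$ on the prefixes of $Y$, and $W=4\kappa$ on all other extensions of $\sigma$. The claim follows by induction.
\end{proof}

Let $\varphi$ define $\mathcal P$, and put $\Theta(\kappa,\sigma)=\min\{\Iso,\tv\varphi\}$. By the claims, $\Theta$ is unbounded above if (a) holds, and $\Theta\le0$ everywhere otherwise. So (a) is equivalent to
\[
H(x)-\sup_{\kappa,\sigma}\min\{H(x),\Theta(\kappa,\sigma)\}\le^+0 .
\]
The left side is a finite extended term, and Theorem \ref{transfer} turns it into an $H$-term.

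For (b), include in the minimum defining $\Theta$ the term
\[
\inf_{m,j}\max\bigl\{-\tv{H^Y(m)=j},\ 2\kappa-|j-H(m)|\bigr\}.
\]
Here ``$H^Y(m)=j$'' is an arithmetical formula about $Y$, while the atom $H(m)$ is evaluated as $H^A(m)$. In the situation of Claim \ref{sound}, this term is positive only if $|H^Y-H^A|<2\kappa$ everywhere. In the situation of Claim \ref{complete}, it is at least $\kappa$ if $|H^Y-H^A|\le\kappa$ everywhere. So the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reals}]
The class defined by an inequality is arithmetical. It is closed under $\sim_H$ by stability and Lemma \ref{distance}.

For the converse, take $A=\emptyset$ and
\[
\Psi(\sigma)=\inf_n\Bigl[\bigl|n-|\sigma|\bigr|+E(\sigma\mid X\uh n)+E(X\uh n\mid\sigma)\Bigr],
\]
where $n$ is a length variable. We have $d_H(X\uh n,X\uh n')=O(|n-n'|+1)$. So by Lemma \ref{distance} and the triangle inequality, $\Psi(\sigma)$ and $d_H(\sigma,X\uh|\sigma|)$ bound each other up to multiplicative and additive constants. Hence $\Psi$ satisfies the hypothesis of Lemma \ref{paths}, and $\mathcal Y$ is the $\sim_H$-class of $X$. If $\mathcal P$ is closed under $\sim_H$, then statement (a) of that lemma says that $X\in\mathcal P$.
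\end{proof}

\begin{proof}[Proof of Corollary \ref{notions}]
The listed classes are arithmetical, so we check closure under $\sim_C$. Suppose $K(Y\uh n\mid X\uh n)<b$ for all $n$. Given an open set $\mathcal U$ generated by a prefix-free c.e.\ set $V$, let $\mathcal U^b$ be generated by
\[
\{\tau:(\exists\sigma\in V)\ |\tau|=|\sigma|\text{ and }K(\tau\mid\sigma)<b\}.
\]
An index for $\mathcal U^b$ is computable from one for $\mathcal U$, also relative to an oracle. Moreover $\mu(\mathcal U^b)\le2^b\mu(\mathcal U)$, and $X\in\mathcal U$ implies $Y\in\mathcal U^b$. Thus if $X$ fails a test $(\mathcal U_j)$ of any of the kinds concerned, then $Y$ fails the test $(\mathcal U^b_{j+b})$, which is of the same kind.

The reals that are $n$-random for all $n$ form a class of measure one with no arithmetical member. Such a class is not arithmetical, since every arithmetical class of positive measure contains an arithmetical real.
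\end{proof}

\begin{proof}[Proof of Theorem \ref{oracles}]
The truth of an inequality for $H^A$ is an arithmetical property of $A$. By stability it depends on $H^A$ only up to an additive constant.

For the converse, take $\Psi(\sigma)=H(\sigma)-H(|\sigma|)$. For every oracle $A$, the counting theorems give the hypothesis of Lemma \ref{paths}, and $A\in\mathcal Y$. If $\mathcal P$ is closed under the given equivalence, then statement (b) of that lemma says that $A\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonrel}]
If $C^A=^+C^B$, then $C^B(A\uh n)\le^+C^B(n)$, so $A\le_TB$ by Chaitin's theorem relative to $B$ (see \cite{DH}). By symmetry $A\equiv_TB$, and the converse is clear. Also, $K^A=^+K$ iff $A$ is $K$-trivial \cite{Ni}. So Theorem \ref{oracles} gives the two inequalities.

The truth of an inequality is expressed by an arithmetical sentence, effectively. In the other direction, given a sentence $\theta$, apply the construction for Theorem \ref{oracles} to the class $\{A:\theta\}$. The resulting inequality is true iff $\theta$ is.
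\end{proof}

Our terms are long, and we make no claim that they are as transparent as Theorem \ref{dlnt}. Like those of \cite{DLNT}, they also use initial segments inside tuples. We leave the following open.

\begin{qstn}
Is every arithmetical class that is closed under $K$-equivalence defined by an inequality in which $X$ occurs only through the numbers $K(X\uh n)$?
\end{qstn}

\begin{qstn}
How many alternations of $\sup$ and $\inf$ are needed in a true inequality that fails relative to some oracle?
\end{qstn}

\end{document}
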